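# Sharp Rank Requirements for Knots and Random Projections in Gaussian Process Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reduced rank approximations to a Gaussian process condition it either on its values at $m$ knots or on $m$ random projections. Banerjee, Dunson and Tokdar found empirically that projections need a smaller rank, and left open how the rank affects the posterior of the covariance parameters. We give necessary and sufficient ranks for both methods, for Matérn-type kernels of smoothness $\nu$ in dimension $d$. Let $\beta=1+2\nu/d$, and let $N=n^{1/\beta}$ be the effective dimension of $n$ noisy observations. With the usual diagonal correction, $d\le3$ and $\nu\ge d/4$, space filling knots recover the joint posterior of scale, range and noise variance in total variation if and only if $m\gg N^{1+1/(2\beta)}$. Random projections recover it if and only if $m\gg N^{1+1/(4\beta-2)}$. Between these ranks the error tends to one for knots and to zero for projections. A similar polynomial gap holds for the posterior of the function. Among all low rank plus diagonal likelihoods, $m\gg N$ is necessary, and a moment matched projection attains this rank.

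Some Keywords: Bayesian; Fixed-Domain Asymptotics; Gaussian Processes; Inducing Points; Predictive Processes; Random Projections

## 1 Introduction

Gaussian processes are the standard prior for an unknown function in spatial statistics and in much of machine learning. For responses at distinct locations $X=(x_1,\ldots,x_n)$, the basic model is
$$y_i=f(x_i)+\epsilon_i,\qquad \epsilon_i\sim\mathcal N(0,\tau)\ \text{independently},\tag{1}$$
where $f$ is a centred Gaussian process whose covariance has an unknown scale and range. Each direct evaluation of the likelihood takes $O(n^3)$ operations.

A common remedy replaces $f$ by its conditional expectation given its values at $m$ knots. This is the predictive process (Banerjee et al., 2008), also called subset of regressors (Quiñonero-Candela and Rasmussen, 2005). A diagonal correction restores the lost marginal variance (Snelson and Ghahramani, 2006; Finley et al., 2009). Banerjee, Dunson and Tokdar (2013) proposed conditioning on $m$ random projections instead. They reported better accuracy at lower rank, and visibly different posteriors for the covariance parameters. Their theoretical comparison was that the best projection is no worse than the best knots. They listed convergence of the parameter posteriors as future work.

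Later theory is mainly of two kinds. The first shows that a rank near the effective dimension preserves optimal rates for estimating $f$, whether one uses knots (Rudi et al., 2015), sketches (Yang et al., 2017) or spectral features (Nieman et al., 2022; Nieman and Szabó, 2025). The second bounds a Kullback–Leibler divergence between the exact and approximate models (Stein, 2014; Burt et al., 2020; Daskalakis et al., 2022). Neither kind proves that projections need a smaller rank than knots. Such separations are known for specially constructed matrices (Wang and Zhang, 2013), and for inducing variables chosen after seeing the responses (Xun, 2026).

For the covariance parameters, fixed-domain theory is available under the exact likelihood (Zhang, 2004; Tang et al., 2021; Li et al., 2022; Castruccio, 2026), under tapering (Du et al., 2009) and under Vecchia's approximation (Zhang et al., 2021). Biases under reduced rank likelihoods are well documented empirically (Finley et al., 2009; Bauer et al., 2016). We know of no published result that identifies the rank at which they disappear.

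In this article we find that rank for both methods, with data generated from a standard model. Projections need polynomially smaller rank than knots, both for the function (§3) and for the parameters (§4). The two methods have errors of the same order in the usual matrix norms. They differ because the error made by knots overlaps the directions that the data resolve, wherever the knots are placed.

## 2 Reduced Rank Approximation Methodology

### 2.1 Model and Conditions

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ independent of $n$ and of the unknown parameters, $a\asymp b$ if also $b\lesssim a$, and $a\gg b$ if $a/b\to\infty$. The spectral and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$.

**Condition 1.** The covariance of $f$ is $\theta k_\kappa$, where $k_\kappa$ is stationary with spectral density $g_\kappa$, continuously differentiable in $\kappa$. For a known $\nu>0$, with $\alpha=\nu+d/2$, and for some $\gamma>d/2$,
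$$g_\kappa(\omega)\asymp(1+|\omega|)^{-2\alpha},\qquad|\partial_\kappa\log g_\kappa(\omega)|\lesssim(1+|\omega|)^{-\gamma}.$$

The Matérn density $(\kappa^2+|\omega|^2)^{-\alpha}$ satisfies this for $d\le3$, and $\theta$ is then its microergodic parameter. Taking $g_\kappa$ free of $\kappa$ covers a known range in every dimension.

**Condition 2.** The locations lie in $\mathcal X=[0,1]^d$. There are $c,C>0$ such that, for each $a<1$ and all large $n$, every cube in $\mathcal X$ of volume $v\ge n^{-a}$ contains between $cnv$ and $Cnv$ locations.

This holds for grids, and almost surely for independent draws from a density bounded away from zero and infinity.

**Condition 3.** The prior for $\psi=(\theta,\kappa,\tau)$ is supported on a compact box in $(0,\infty)^3$, where its density is bounded away from zero and infinity. The data follow (1) at an interior point $\psi_0$.

Let $K=K_\kappa$ be the matrix of $k_\kappa$ on $X$, so that $y\sim\mathcal N(0,\Sigma)$ with $\Sigma=\theta K+\tau I$. Denote its eigenvalues by $\lambda_1\ge\lambda_2\ge\cdots$ and its eigenvectors by $u_k$. Put
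$$\beta=1+2\nu/d,\qquad\mu_j=nj^{-\beta},\qquad N=\lceil n^{1/\beta}\rceil.$$
Lemma 1 shows that $\lambda_j\asymp\mu_j$. Thus about $N$ directions carry a signal at least as large as the noise, and $\mu_m\asymp(N/m)^\beta$. Throughout, the rank satisfies $m\le n^{1-\varepsilon}$ for some fixed $\varepsilon>0$.

### 2.2 Predictive Processes and Random Projections

Let $Z$ consist of $m$ linear functionals of $f$, chosen once, independently of $y$ and $\psi$. Define $Q$ and the residual $R$ by
$$\theta Q=\operatorname{cov}[E\{f(X)\mid Z\}],\qquad R=K-Q.$$
The approximation replaces $K$ and $\Sigma$ by
$$\tilde K=Q+D,\qquad\tilde\Sigma=\theta\tilde K+\tau I.$$
The *plain* version has $D=0$, and the *modified* version has $D=\operatorname{diag}(R)$.

For the predictive process, $Z$ contains the values of $f$ at $m$ knots anywhere in $\mathcal X$. The fill distance is the largest distance from a point of $\mathcal X$ to its nearest knot. We call the knots *space filling* if it is $O(m^{-1/d})$, and *nearly space filling* if it is at most $n^{o(1)}m^{-1/d}$. Grids are space filling. Uniformly random knots are nearly so, with probability tending to one.

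For the random projection, fix a pilot value $\kappa_*$ in the prior support and write $K_*=K_{\kappa_*}$. Draw an $n\times m$ standard Gaussian matrix $\Omega$, let the rows of $\Phi$ be an orthonormal basis for the range of $K_*\Omega$, and take $Z=\Phi f(X)$. Then
$$Q=K\Phi^T(\Phi K\Phi^T)^{-1}\Phi K.$$
This is Algorithm 1 of Banerjee, Dunson and Tokdar (2013) with their choice $r=m$. Write $\Pi=\Phi^T\Phi$ and $\Pi^\perp=I-\Pi$. Probability statements refer to $y$ and $\Omega$ jointly.

### 2.3 Properties of the Two Methods

Suppose that $m\gg N$. The lemmas in the Appendix, with the Eckart–Young theorem, give the following comparisons.

(1) *Matrix norms.* Space filling knots and random projections both give
$$\|R\|\asymp\mu_m,\qquad\|R\|_F^2\asymp m\mu_m^2,\qquad\operatorname{tr}R\asymp m\mu_m.$$
These are the best orders possible at rank $m$.

(2) *Kullback–Leibler divergence.* For both plain methods, the divergence between the exact and approximate laws of $y$ has order $m\mu_m^2$. It vanishes only when $m\gg N^{1+1/(2\beta-1)}$, and so it also fails to distinguish them.

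(3) *Overlap with the resolved directions.* Let $T=K(K+I)^{-1}$, which acts roughly as the projection on the first $N$ eigenvectors. Then
$$\operatorname{tr}(TR)\gtrsim N\mu_m\ \text{ for all knots},\qquad\operatorname{tr}(TR)\lesssim m\mu_m^2\ \text{ for random projections}.$$
The second bound is smaller by a factor of order $(N/m)^{\beta-1}$. An overlap of this kind determines the bias of the score for $\theta$, whose standard deviation has order $\sqrt N$.

## 3 Rank Requirements for the Unknown Function

We first take $\psi$ to be known, with $\kappa_*=\kappa$. The part of $f$ that the data resolve is
$$\xi=\{u_1^Tf(X),\ldots,u_N^Tf(X)\}.$$
The approximate posterior is the one obtained from the prior $f(X)\sim\mathcal N(0,\theta\tilde K)$. We say that it *reproduces* $\xi$ if the total variation distance between the approximate and exact posteriors of $\xi$ tends to zero in probability.

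**Theorem 1.** *Let $m\gg N$.*

*(a) With space filling knots, either version reproduces $\xi$ if and only if $m\gg N^{1+1/(2\beta)}$. This rank is necessary for every choice of knots in the plain version, and for every nearly space filling choice in the modified version.*

*(b) The plain random projection reproduces $\xi$ if and only if $m\gg N^{1+1/(4\beta)}$. The same holds for the modified version when $\nu\ge d/4$.*

## 4 Parameter Estimation and Illustrations

### 4.1 Posterior of the covariance parameters

Now let all of $\psi$ be unknown. Write $\pi_n$ for its exact posterior, and $\tilde\pi_n$ for the posterior from the same prior and the likelihood $\mathcal N(0,\tilde\Sigma_\psi)$. Call the approximation *faithful* if $d_{TV}(\pi_n,\tilde\pi_n)\to0$ in probability. A faithful approximation asymptotically gives every credible region its exact posterior probability. This includes regions for the range, which cannot be estimated consistently.

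We start with the best that any reduced rank likelihood can do.

**Theorem 2.** *(a) Let $\tilde\Sigma_\psi$ be positive definite, and the sum of a positive diagonal matrix and a matrix of rank at most $m$. Both terms may be arbitrary measurable functions of $\psi$, but may not depend on $y$. If the approximation is faithful, then $m\gg N$.*

*(b) Let $m\gg N$. Let $\Pi$ be the random projection above, or any rank $m$ orthogonal projection, independent of $y$ and $\psi$, with $\|\Pi^\perp K_*\Pi^\perp\|\lesssim\mu_m$. Then*
$$\tilde\Sigma=\Pi\Sigma\Pi+\frac{\operatorname{tr}(\Pi^\perp\Sigma)}{n-m}\,\Pi^\perp\tag{2}$$
*has the form in (a) and is faithful.*

Approximation (2) uses the exact likelihood of $\Phi y$, as in Wenger et al. (2024) and Cazelles and Tobar (2026). It treats the remaining coordinates as white noise with the correct average variance.

The two approximations of §2.2 need more rank, and by different amounts. Put
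$$M_K=N^{1+1/(2\beta)},\qquad M_P=N^{1+1/(4\beta-2)},\qquad M_0=n^{d/(4\nu)}.$$

**Theorem 3.** *With space filling knots, the modified predictive process is faithful if and only if $m\gg M_K$. The plain one is faithful if and only if $m\gg\max(M_K,M_0)$. If $N\ll m\ll M_K$, then $d_{TV}(\pi_n,\tilde\pi_n)\to1$ in probability for both.*

*The stated ranks remain necessary for every choice of knots in the plain version, and for every nearly space filling choice in the modified version.*

**Theorem 4.** *Let $\nu\ge d/4$. The modified random projection is faithful if and only if $m\gg M_P$. The plain one is faithful if and only if $m\gg\max(M_P,M_0)$. If $N\ll m\ll M_P$, then $d_{TV}(\pi_n,\tilde\pi_n)\to1$ in probability for both.*

Since $\beta>1$, the ratio $M_K/M_P$ is a positive power of $n$. Suppose that $\nu\ge d/4$ and $M_P\ll m\ll M_K$. The modified random projection then gives an asymptotically exact posterior. Every space filling set of knots of the same size gives a posterior that is asymptotically singular to the exact one.

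The requirement $M_0$ comes from bias in the noise variance. The diagonal correction removes this requirement, but leaves the one that comes from $\theta$.

### 4.2 Illustrations

Table 1 evaluates the thresholds in the plane. For the exponential covariance, the effective dimension is $n^{2/3}$. A faithful parameter posterior requires $m\gg n^{8/9}$ for the modified predictive process and $m\gg n^{5/6}$ for the modified random projection. Approximation (2) requires only $m\gg n^{2/3}$. Neither plain method is faithful at any rank $m\le n^{1-\varepsilon}$.

## 5 Concluding Remarks

The results confirm the advantage in rank reported by Banerjee, Dunson and Tokdar (2013), and determine when the parameter posteriors converge. They also show that a rank adequate for optimal prediction rates can be inadequate for inference on the covariance.

The comparison concerns rank, which governs storage and the cost of each factorization. Forming $K_*\Omega$ still takes $O(n^2m)$ operations unless fast multiplication is available. We have taken the smoothness as known and held the knots and projection fixed as $\psi$ varies. Knots optimized against the responses are not covered. Nor are kernels with faster than polynomial spectral decay, such as the squared exponential.

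## Appendix

We write $P_{\mathcal V}$ for the orthogonal projection on a subspace $\mathcal V$, and put
$$\mathcal U=\operatorname{span}\{u_k:N/2<k\le N\},\qquad K_\perp=\Pi^\perp K\Pi^\perp.$$
All bounds are uniform in $\psi$ and hold for large $n$.

### Spectrum and residuals

The reproducing kernel Hilbert space norm $\|\cdot\|_\kappa$ of $k_\kappa$ is equivalent to the norm of $H^\alpha(\mathbb R^d)$. Call $\phi$ *invisible* if the $m$ conditioning functionals vanish at $\phi$. Conditioning is orthogonal projection in this space, so
$$w^TRw=\sup\bigl[\{w^T\phi(X)\}^2:\ \phi\text{ invisible},\ \|\phi\|_\kappa\le1\bigr].\tag{3}$$
Without the invisibility constraint the supremum is $w^TKw$. By (3), $R\succeq\mu P_{\mathcal V}$ whenever each $v\in\mathcal V$ equals $\phi(X)$ for an invisible $\phi$ with $\|\phi\|_\kappa^2\le|v|^2/\mu$. We also use that the minimum norm interpolant of $v$ has squared norm $v^TK^{-1}v$.

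The next three estimates are standard in scattered data approximation; see Narcowich et al. (2005), and Ritter (2000) for lower bounds by bump functions. Partition $\mathcal X$ into $j\le n^a$ congruent cubes $F$, with $a<1$ fixed. All polynomials below have degree less than $\alpha$. The Bramble–Hilbert lemma (Dupont and Scott, 1980), Sobolev embedding and scaling give, for each $\phi$, polynomials $p_F$ with
$$\sum_F\sup_F|\phi-p_F|^2\lesssim j^{1-\beta}\|\phi\|_\kappa^2.\tag{4}$$

Let $\chi_F$ be a rescaling of a fixed smooth bump. It takes values in $[0,1]$, is supported in the interior of $F$, and equals one on the concentric cube of half the side. By Markov's inequality, a polynomial exceeds half its maximum modulus over a cube throughout a subcube of proportional size. Condition 2 and equivalence of norms on polynomials therefore give
$$\sum_{x_i\in F}\chi_F(x_i)^2p(x_i)^2\asymp\sum_{x_i\in F}p(x_i)^2\asymp\frac nj\sup_Fp^2.\tag{5}$$
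Finally, for $\phi=\sum_F\chi_Fp_F$, interpolation between $L^2$ and $H^{\lceil\alpha\rceil}$ gives
$$\|\phi\|_\kappa^2\lesssim j^{\beta-1}\sum_F\sup_Fp_F^2\lesssim|\phi(X)|^2/\mu_j.\tag{6}$$

**Lemma 1.** *Let $j\le n^a$.*

*(i) $\{K(K+\mu_jI)^{-1}\}_{ii}\lesssim j/n$, $\lambda_j\asymp\mu_j$, and $\sum_{k>j}\lambda_k\lesssim j\mu_j$.*

*(ii) If $\|R\|\lesssim\mu_j$, then $R_{ii}\lesssim j\mu_j/n$, $\operatorname{tr}R\lesssim j\mu_j$ and $\|R\|_F^2\lesssim j\mu_j^2$.*

*(iii) Knots with fill distance $O(j^{-1/d})$ have $\|R\|\lesssim\mu_j$.*

*Proof.* Changing $j$ by a constant factor changes only the constants, so we may take $j$ to be a $d$th power.

(i) By (4) and (5),
$$\phi(x_i)^2\lesssim(j/n)\{|\phi(X)|^2+\mu_j\|\phi\|_\kappa^2\}.$$
The supremum over $\phi$ of $\phi(x_i)^2$ divided by the term in braces is $\{K(K+\mu_jI)^{-1}\}_{ii}$, which proves the first bound. Summing over $i$ gives $\sum_k\min(\lambda_k,\mu_j)\lesssim j\mu_j$. Hence at most $Cj$ eigenvalues exceed $\mu_j$, and the upper bounds follow. The vectors $\phi(X)$ in (6) form a space of dimension at least $j$, so $\lambda_j\gtrsim\mu_j$.

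(ii) Since $R\preceq K$, operator monotonicity gives
$$R\preceq C\mu_jR(R+\mu_jI)^{-1}\preceq C\mu_jK(K+\mu_jI)^{-1}.$$
Now apply (i) and $\|R\|_F^2\le\|R\|\operatorname{tr}R$.

(iii) Reduce $j$ by a constant factor so that each subcube supplied by Markov's inequality contains a knot. For invisible $\phi$ we then have $\sup_F|p_F|\le2\sup_F|\phi-p_F|$. Thus $|\phi(X)|^2\lesssim\mu_j\|\phi\|_\kappa^2$ by (4), and (3) applies. ∎

Taking $j=N$ gives
$$T_{ii}\lesssim N/n,\qquad\|T\|_F^2\le\operatorname{tr}T\lesssim N,\qquad P_{\mathcal U}\preceq CT.\tag{7}$$

The next lemma is a differential form of the classical spectral criterion for equivalence of Gaussian measures (Skorokhod and Yadrenko, 1973).

**Lemma 2.** *We have $\partial_\kappa K=K^{1/2}HK^{1/2}$ with $\|H\|_F\lesssim1$. For both methods, $\|\partial_\kappa R\|_F\lesssim\|R\|$.*

*Proof.* Consider any finite set of distinct points $x_i$ in $\mathcal X$. Choose $K$-orthonormal vectors $a_k$ that diagonalize $\partial_\kappa K$, and put
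$$b_k(\omega)=g_\kappa(\omega)^{1/2}\sum_ia_{ki}e^{\mathrm i\omega\cdot x_i}.$$
The $b_k$ are orthonormal in $L^2$, and the eigenvalues of $H$ are $\int|b_k|^2\partial_\kappa\log g_\kappa$.

The exponential sums are unchanged by convolution with the suitably normalized Fourier transform $r$ of a smooth cutoff equal to one on $\mathcal X$. Hence $(1+|\omega|)^{-\gamma/2}b_k=\mathcal Tb_k$, where $\mathcal T$ has kernel
$$(1+|\omega|)^{-\gamma/2}\{g_\kappa(\omega)/g_\kappa(\zeta)\}^{1/2}r(\omega-\zeta).$$
By Condition 1, this is bounded by $(1+|\omega|)^{-\gamma/2}$ times a rapidly decreasing function of $\omega-\zeta$. Consequently
$$\|H\|_F^2\lesssim\sum_k\|\mathcal Tb_k\|_2^4\le\|\mathcal T\mathcal T^*\|_{HS}^2\lesssim\int(1+|\omega|)^{-2\gamma}\,d\omega<\infty.$$

For the second claim, enlarge the point set to include any knots, so that both methods condition on a fixed matrix $\Phi$ times the function values. With $B=I-K\Phi^T(\Phi K\Phi^T)^{-1}\Phi$, we have $R=BKB^T$ and $\partial_\kappa R=B(\partial_\kappa K)B^T$. Restricting to the rows indexed by $X$ gives $R=SS^T$ and $\partial_\kappa R=SHS^T$ for some matrix $S$. ∎

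### Overlap of the residual with the resolved directions

In this subsection $m\gg N$. Set
$$b=N\mu_m\ \text{ for knots},\qquad b=m\mu_m^2\ \text{ for random projections}.$$
Since $m\mu_m\lesssim N$, we have $m\mu_m^2\lesssim b$ in both cases. Also $b=o(\sqrt N)$ is equivalent to $m\gg M_K$ and to $m\gg M_P$, respectively. The upper bounds that we need are
$$\|R\|\lesssim\mu_m,\qquad\operatorname{tr}(TR)\lesssim b,\qquad\|T^{1/2}RT^{1/2}\|_F\lesssim b/\sqrt N.\tag{8}$$

**Lemma 3.** *Space filling knots satisfy (8). For every set of $m$ knots there is an orthogonal projection $P_1$ of rank at most $N$ such that $R\succeq c\mu_mP_1$ and $\operatorname{tr}(P_{\mathcal U}P_1)\gtrsim N$.*

*Proof.* The first claim follows from Lemma 1(iii) and (7).

For the second, partition $\mathcal X$ into $j\in[Am,2^dAm]$ cubes, where $A$ is a large constant. Call a cube empty if its interior contains no knot. Let $\mathcal V$ consist of the vectors $\phi(X)$ with $\phi=\sum_{F\text{ empty}}\chi_Fp_F$. These functions are invisible, so $R\succeq c\mu_mP_{\mathcal V}$ by (6).

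The nonempty cubes contain $O(n/A)$ locations. By (7), the eigenvectors spanning $\mathcal U$ have total squared mass $O(N/A)$ on those locations. Fix $A$ to make this at most $N/8$. Then at least $N/4$ of these eigenvectors have half or more of their squared mass in empty cubes.

Take such a $u_k$. It equals $\phi(X)$ with $\|\phi\|_\kappa^2=1/\lambda_k\lesssim1$. Let $p$ be the vector of values of the piecewise polynomial in (4), so that $|u_k-p|^2\lesssim\mu_m\to0$. Let $v\in\mathcal V$ use the same polynomials. Then $|v|\le|p|\le2$, and (5) gives
$$u_k^Tv=p^Tv+o(1)\ge c\sum_{x_i\text{ in empty cubes}}p_i^2-o(1)\gtrsim1.$$
Hence $|P_{\mathcal V}u_k|\gtrsim1$. Let $P_1$ project on $P_{\mathcal V}\mathcal U$. It satisfies $P_1\preceq P_{\mathcal V}$ and agrees with $P_{\mathcal V}$ on $\mathcal U$, which proves the claim. ∎

**Lemma 4.** *With probability tending to one, the random projection has the following properties.*

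*(i) For every $\kappa$, $\|K_\perp\|\lesssim\mu_m$ and (8) holds.*

*(ii) For every $\kappa$, there is a subspace $\mathcal V$ of dimension at least $m/3$ such that $R\succeq c\mu_mP_{\mathcal V}$ and $v^TQv\gtrsim\mu_m|v|^2$ on $\mathcal V$.*

*(iii) At $\kappa=\kappa_*$, $|\Sigma^{-1/2}Ru_k|\lesssim\mu_m^2$ for $k\le N$. The reverse bound holds for $N/2<k\le N$.*

*Proof.* Work in the eigenbasis of $K_*$, in which $\Omega$ is still standard Gaussian. Let $\Omega_1,\Omega_2,\Omega_3$ contain the rows with indices in $(m,3m]$, $(Am,Am+2m]$ and $(m/2,n]$, where $A$ is a large fixed integer. Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the corresponding diagonal blocks of $K_*$. With probability tending to one,
$$\|\Pi^\perp K_*\|\lesssim\|\Lambda_3\|+m^{-1/2}\|\Lambda_3\|_F\lesssim\mu_m,\tag{9}$$
$$\|\Lambda_3^{3/2}\Omega_3\|^2\lesssim m\|\Lambda_3\|^3+\operatorname{tr}\Lambda_3^3\lesssim m\mu_m^3.\tag{10}$$
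The first inequality in (9) is Corollary 10.9 of Halko et al. (2011), and the first in (10) follows from their Propositions 10.1 and 10.3. The second inequalities use Lemma 1.

Also with probability tending to one, the singular values of $\Omega_1$ and $\Omega_2$ lie in $[\sqrt m/3,3\sqrt m]$ (Davidson and Szarek, 2001, Theorem II.13), and each of the first $N$ rows $\omega_k^T$ of $\Omega$ has $|\omega_k|^2\le2m$. Assume all these events.

(i) Since $K\preceq CK_*$, (9) gives $\|K_\perp\|\lesssim\mu_m$. From $\Phi R=0$ we get $R=\Pi^\perp R\Pi^\perp\preceq K_\perp$. Moreover $\|T^{1/2}\Pi^\perp\|^2\le\|K_\perp\|$. Lemma 1(ii) now yields
$$\operatorname{tr}(TR)\lesssim\mu_m\operatorname{tr}R\lesssim b,\qquad\|T^{1/2}RT^{1/2}\|_F\lesssim\mu_m\|R\|_F\lesssim b/\sqrt m.$$

(ii) First take $\kappa=\kappa_*$. For $a\in\mathbb R^m$ and $i=1,2$, let $z_i(a)$ equal $\Lambda_i^{-1}\Omega_i(\Omega_i^T\Omega_i)^{-1}a$ on block $i$ and zero elsewhere. Then
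$$\Omega^TK_*z_i(a)=a,\qquad|z_i(a)|\lesssim|a|/(\sqrt m\,\mu_m).$$
The vectors $v=z_1(a)-z_2(a)$ form an $m$-dimensional space $\mathcal V_0\subset\ker\Phi$. On it $v^TK_*^{-1}v\lesssim|v|^2/\mu_m$, so $R\succeq c\mu_mP_{\mathcal V_0}$.

Put $w=\Omega^TK_*^2v$, that is,
$$w=\Omega_1^T\Lambda_1\Omega_1(\Omega_1^T\Omega_1)^{-1}a-\Omega_2^T\Lambda_2\Omega_2(\Omega_2^T\Omega_2)^{-1}a.$$
Then $|w|\ge(\lambda_{3m}/81-81\lambda_{Am})|a|$. For $A$ large enough this gives $|w|\gtrsim\sqrt m\,\mu_m^2|v|$.

Restrict to those $v$ for which the first $\lfloor m/2\rfloor$ coordinates of $\Omega w$ vanish. They form a subspace of dimension at least $m/2$. On it, Cauchy–Schwarz and (10) give
$$v^TQv=w^T(\Omega^TK_*^3\Omega)^{-1}w\ge\frac{|w|^4}{w^T\Omega^TK_*^3\Omega w}\gtrsim\frac{|w|^2}{m\mu_m^3}\gtrsim\mu_m|v|^2.$$

For other $\kappa$, (3) shows that $R_\kappa\succeq cR_{\kappa_*}$. By Lemma 2, the matrix $\Pi^\perp Q\Pi^\perp=K_\perp-R$ changes by $O(\mu_m)$ in Frobenius norm as $\kappa$ varies. So the last bound persists, with half the constant, after removing $O(1)$ dimensions.

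(iii) For $k\le N$, (9) gives $|\Pi^\perp u_k|\lesssim\mu_m$, so $|Ru_k|\lesssim\mu_m^2$.

For $N/2<k\le N$, the vector $v=u_k/\lambda_k-z_1(\omega_k)$ lies in $\ker\Phi$ and has $v^TK_*^{-1}v\lesssim\mu_m^{-3}$. Thus $u_k^TRu_k\gtrsim\mu_m^3$ by (3). On the other hand,
$$u_k^TRu_k\le|\Sigma^{1/2}\Pi^\perp u_k|\,|\Sigma^{-1/2}Ru_k|\lesssim\mu_m|\Sigma^{-1/2}Ru_k|.$$
Together these give the lower bound. ∎

From now on we treat $\Omega$ as a deterministic sequence in the event of Lemma 4. This also suffices for the necessity statements. If an expected total variation distance tends to zero, it does so conditionally along some such sequence.

For nearly space filling knots and for random projections, Lemma 1 gives
$$\|D\|\le n^{o(1)}m\mu_m/n=o(\mu_m).\tag{11}$$
Under (8), the factor $n^{o(1)}$ is a constant. If also $\nu\ge d/4$, then $\beta\ge3/2$ and
$$\sqrt N\|D\|\lesssim\sqrt N\,m^{1-\beta}\to0.\tag{12}$$

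### Proof of Theorem 1

The exact posterior of $f(X)$ is $\mathcal N(y-\tau\Sigma^{-1}y,\ \tau I-\tau^2\Sigma^{-1})$. The approximate one has $\tilde\Sigma$ in place of $\Sigma$. Let $P$ project on $u_1,\ldots,u_N$, and put $\Gamma=\tilde\Sigma^{-1}-\Sigma^{-1}$.

The exact posterior covariance of $\xi$ has eigenvalues of order one. By the formula for the Hellinger affinity of two Gaussians, the total variation distance tends to zero exactly when $|P\Gamma y|+\|P\Gamma P\|_F\to0$. Since $P\Gamma y$ is centred Gaussian, this holds in probability if and only if
$$\rho:=\|P\Gamma\Sigma^{1/2}\|_F\to0.$$
We have $\Gamma=\theta\Sigma^{-1}(R-D)\tilde\Sigma^{-1}$. Under (8), $\|R-D\|\lesssim\mu_m\to0$, so
$$\rho^2\asymp\sum_{k\le N}(1+\lambda_k)^{-2}\,|\Sigma^{-1/2}(R-D)u_k|^2.\tag{13}$$

For space filling knots, (13) gives $\rho\lesssim\sqrt N\mu_m$. Conversely, convexity of matrix inversion gives $\Gamma\succeq\theta\Sigma^{-1}(R-D)\Sigma^{-1}$ for any knots. Lemma 3, together with $D=0$ or (11), yields
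$$\rho\gtrsim N^{-1/2}\operatorname{tr}(P_{\mathcal U}\Gamma)\ge\sqrt N(c\mu_m-C\|D\|)\gtrsim\sqrt N\mu_m.$$
This proves (a).

For random projections, (13) and Lemma 4(iii) place $\rho$ between $c\sqrt N\mu_m^2-C\sqrt N\|D\|$ and $C\sqrt N(\mu_m^2+\|D\|)$. Using $D=0$ or (12), we find that $\rho\to0$ exactly when $\sqrt N\mu_m^2\to0$. This proves (b). ∎

### Comparison of parameter posteriors

Use the coordinates $h=(s,\kappa,t)$, with $s=\sqrt N(\theta-\theta_0)$ and $t=\sqrt n(\tau-\tau_0)$. Write $|h|^2=s^2+t^2$ and $B_r=\{|h|\le r\}$, with $\kappa$ unrestricted. The symbol $\partial$ denotes any of $\partial_s,\partial_\kappa,\partial_t$, and the subscript $0$ refers to $\psi_0$. Let $L$ and $\tilde L$ be the exact and approximate log likelihoods, each minus its value at $\psi_0$. Put $G=\tilde L-L$.

Define the whitened matrices
$$V=\Sigma^{-1/2}(\partial\Sigma)\Sigma^{-1/2},\qquad U=\Sigma^{-1/2}(\Sigma-\tilde\Sigma)\Sigma^{-1/2},\qquad V_1=\Sigma^{-1/2}\{\partial(\Sigma-\tilde\Sigma)\}\Sigma^{-1/2}.$$
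By (7) and Lemma 2, $\|V\|_F\lesssim1$ in each direction. Let $J=(I-U)^{-1}$. As quadratic forms in $\Sigma^{-1/2}y$, the two scores have matrices $V/2$ and $J(V-V_1)J/2$. When $\|U\|\le1/2$, it follows that
$$\operatorname{sd}_\psi(\partial G)\lesssim\|U\|+\|V_1\|_F,\tag{14}$$
$$2E_\psi\partial G=\operatorname{tr}\{\tilde\Sigma^{-1}(\partial\tilde\Sigma)\tilde\Sigma^{-1}(\Sigma-\tilde\Sigma)\}=\operatorname{tr}\{(V-V_1)JUJ\}.\tag{15}$$

Next let $\Delta(h)=\|\Sigma_0^{-1/2}(\Sigma_\psi-\Sigma_0)\Sigma_0^{-1/2}\|_F$. The whitened versions of $K_{\kappa_0}$ and $I$ have squared Frobenius norms of orders $N$ and $n$. Their inner product is $O(N)=o(\sqrt{Nn})$. Changing $\kappa$ contributes $O(1)$, by Lemma 2. Therefore
$$c|h|-C\le\Delta(h)\le C(1+|h|).\tag{16}$$

We use three facts about variables $Y=y^TMy+\text{constant}$, with $M$ symmetric. First, all the $\Sigma_\psi$ are comparable in the semidefinite order, so
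$$\|M\|_F\lesssim\operatorname{sd}_\psi Y\asymp\operatorname{sd}_0Y,\qquad|E_\psi Y-E_0Y|\lesssim(1+|h|)\operatorname{sd}_0Y.\tag{17}$$
The last bound is Cauchy–Schwarz with (16).

Second, $EY^4\lesssim(EY^2)^2$. By the Paley–Zygmund inequality, convergence of such variables to zero in probability implies convergence in $L^2$.

Third, let $Y(h)$ be a continuously differentiable family of them that vanishes at $\psi_0$ and has $\operatorname{sd}_0(\partial Y)\le\delta_n$ everywhere. Then
$$\sup_h\frac{|Y(h)-E_0Y(h)|}{(1+|h|^2)^{7/8}}=O_P(\delta_n).\tag{18}$$
Indeed, the weighted centred field and its first derivatives have fourth moments $O\{\delta_n^4(1+|h|)^{-3}\}$, which is integrable in $(s,\kappa,t)$. The Sobolev embedding $W^{1,4}\subset L^\infty$ in three dimensions then gives (18). Its constant is uniform over boxes whose sides are bounded below.

**Lemma 5.** *(i) $L(h)\le O_P(1)-c|h|^2$ uniformly in $h$, and $\sup_{B_r}|L|=O_P(1)$ for each $r$.*

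*(ii) If $G$ is continuously differentiable and $\sup_\psi E_\psi(\partial G)^2\to0$ in each direction, the approximation is faithful.*

*(iii) Suppose the approximation is faithful. Fix $0<\delta\le1$, and let $v$ be $(\delta,0,0)$ or $(0,0,\delta)$. Then there are deterministic $h_n\in B_1$, corresponding to $\psi_n$, with $E_{\psi_n}\{G(h_n+v)-G(h_n)\}^2\to0$.*

*Proof.* (i) The quantity $-E_0L$ is a Kullback–Leibler divergence between Gaussians with comparable covariances, so it has order $\Delta^2$. Apply (16), and (18) with $\delta_n\asymp1$.

(ii) Integrating (17) along segments gives $|E_0G|\le o(1)(1+|h|^2)$. With (18), $|G|\le o_P(1)(1+|h|^2)$ uniformly. Part (i) then gives $\int e^L|e^G-1|\,dh=o_P(1)$ and $(\int e^L\,dh)^{-1}=O_P(1)$. Condition 3 completes the proof.

(iii) The ratio of the posterior densities is $e^{G-c_n(y)}$ for some $c_n(y)$. By (i), the infimum over $B_2$ of the density of $\pi_n$ is bounded away from zero in probability. Since $\min(1,|x|)\le2|e^x-1|$, faithfulness implies
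$$E_0\int_{B_2}\min\{1,|G(h)-c_n(y)|\}\,dh\to0.$$
Hence $E_0\int_{B_1}\min\{1,|G(h+v)-G(h)|\}\,dh\to0$. Choose $h_n$ along which the expected integrand tends to zero. The increment at $h_n$ tends to zero in probability, hence in $L^2$, and (17) transfers this to $\psi_n$. ∎

Suppose that $\psi'$ differs from $\psi$ only in $\theta'=\theta+\delta/\sqrt N$. Put
$$W=\frac{\sqrt N}\delta(\Sigma_\psi^{-1}-\Sigma_{\psi'}^{-1})=K(\theta K+\tau I)^{-1}(\theta'K+\tau I)^{-1},\qquad\tilde W=\frac{\sqrt N}\delta(\tilde\Sigma_\psi^{-1}-\tilde\Sigma_{\psi'}^{-1}).$$
We have $cP_{\mathcal U}\preceq W\preceq CT$. By (17), whenever the corresponding increment of $G$ has vanishing variance,
$$\|\tilde W-W\|_F=o(\sqrt N).\tag{19}$$

### Proof of Theorem 2

(a) Suppose the approximation is faithful and $m\le AN$ along a subsequence, for an integer $A$. Lemma 5(iii), with $\delta=1$, gives (19) at some $\psi_n$. By the Woodbury identity, $\tilde W=\Lambda+S$ with $\Lambda$ diagonal and $\operatorname{rank}S\le2m$.

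Fix $\eta>0$. Since $\|\tilde W\|_F^2\lesssim N$, the Eckart–Young theorem shows that at most $2m+CN/\eta^2$ entries of $\Lambda$ exceed $\eta$ in modulus. Set the corresponding rows and columns of $W$ and $\tilde W$ to zero. By (7), $(W^2)_{ii}\lesssim N/n$, so this changes $W$ by $O(N/\sqrt n)=o(\sqrt N)$ in Frobenius norm.

Thus $W$ is the sum of a matrix of norm at most $\eta$, a matrix of rank at most $2m$, and a matrix of Frobenius norm $o(\sqrt N)$. Its singular value of index $2m+N+1$ is therefore at most $\eta+o(1)$. But by Lemma 1, the indices $N<k\le(2A+3)N$ give $(2A+2)N$ eigenvalues of $W$ above a constant $c_A>0$. Taking $\eta=c_A/2$ gives a contradiction.

(b) Write (2) as $\tilde\Sigma=\mathcal E(\Sigma)$. The map $\mathcal E$ is the Frobenius-orthogonal projection on the algebra of matrices $\Pi M\Pi+c\Pi^\perp$. This algebra contains $\tilde\Sigma^{-1}(\partial\tilde\Sigma)\tilde\Sigma^{-1}$, so (15) is exactly zero.

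To bound (14), take $M=K^{1/2}HK^{1/2}$ with $H$ symmetric. Then
$$M-\mathcal EM=M\Pi^\perp+\Pi^\perp M-\Pi^\perp M\Pi^\perp-\mathcal E(\Pi^\perp M\Pi^\perp).$$
Since $\|K_\perp\|\lesssim\mu_m\to0$, the whitened version of this matrix has norm $O(\|HK^{1/2}\Pi^\perp\|)$, and likewise in Frobenius norm.

Taking $H=I$ gives $\|U\|^2\lesssim\mu_m$. In direction $s$ it also gives
$$\|V_1\|_F^2\lesssim\frac{\operatorname{tr}K_\perp}N\le\frac1N\sum_k\min(\lambda_k,C\mu_m)\lesssim\frac{m\mu_m}N\to0.$$
In direction $\kappa$, Lemma 2 gives $\|V_1\|_F^2\lesssim\mu_m$. In direction $t$, $V_1=0$. Lemma 5(ii) now applies. ∎

### Proof of Theorems 3 and 4

*Sufficiency.* Assume $m\gg N$ and (8). Then $\|U\|\lesssim\mu_m$ and $\|U\|_F\lesssim\sqrt m\,\mu_m$. In each direction $\|V_1\|_F\lesssim\sqrt{m/N}\,\mu_m$, where Lemma 2 handles $\kappa$. By (14),
$$\sup_\psi\operatorname{sd}_\psi(\partial G)\to0.\tag{20}$$

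Write $JUJ=U+U_2$. The matrix $U_2$ has trace norm $O(m\mu_m^2)$ and Frobenius norm $O(\sqrt m\,\mu_m^2)$. In directions $s$ and $t$ we have $\|V\|\lesssim N^{-1/2}$, and in direction $\kappa$ we have $\|V\|_F\lesssim1$. Hence (15) becomes
$$2E_\psi\partial G=\operatorname{tr}(VU)+O(m\mu_m^2/\sqrt N).$$
We bound $\operatorname{tr}(VU)$ in each direction.

- In direction $s$, $K\Sigma^{-2}\preceq CT$ gives the bound $CN^{-1/2}\operatorname{tr}\{T(R+D)\}$.
- In direction $\kappa$, Lemma 2 gives the bound $C\|T^{1/2}(R-D)T^{1/2}\|_F$.
- In direction $t$, for the plain version, the bound is $Cn^{-1/2}\operatorname{tr}R$.
- In direction $t$, for the modified version, $\operatorname{tr}(R-D)=0$ and $0\preceq\tau^{-2}I-\Sigma^{-2}\preceq CT$. The bound is $Cn^{-1/2}\operatorname{tr}\{T(R+D)\}$.

By (7), (8) and Lemma 1(ii),
$$|E_\psi\partial G|\lesssim\frac b{\sqrt N}+\begin{cases}m\mu_m/\sqrt n&\text{(plain)},\\ \sqrt N\|D\|&\text{(modified)}.\end{cases}$$
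The first term vanishes when $m\gg M_K$ or $m\gg M_P$, respectively. The term $m\mu_m/\sqrt n$ vanishes exactly when $m\gg M_0$. The term $\sqrt N\|D\|$ is $o(b/\sqrt N)$ for knots by (11), and vanishes for projections by (12). Lemma 5(ii) proves sufficiency.

*A lower bound on the bias.* Let $m\gg N$ and $b\gtrsim\sqrt N$. Allow any knots in the plain version, nearly space filling knots in the modified version, or the random projection with $\nu\ge d/4$. Let $\psi'$ be the shift of $\psi$ by $v=(\delta,0,0)$.

Under $\mathcal N(0,\tilde\Sigma_\psi)$, the increment of $\tilde L$ has mean equal to minus a Kullback–Leibler divergence. The same is true of the increment of $L$ under $\mathcal N(0,\Sigma_\psi)$. Since $\tilde K\preceq K+\|D\|I$, operator monotonicity gives
$$\tilde K(\tilde K+I)^{-1}\preceq T+\|D\|I.\tag{21}$$
By (7), (11) and (21), both divergences are $O\{\delta^2(1+n\|D\|^2/N)\}=O(\delta^2)$. Accounting for the difference between $\Sigma_\psi$ and $\tilde\Sigma_\psi$, we obtain
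$$E_\psi\{G(h+v)-G(h)\}=\frac{\theta\delta}{2\sqrt N}\operatorname{tr}\{\tilde W(R-D)\}+O(\delta^2),\tag{22}$$
where $\tilde W=\tilde K(\theta\tilde K+\tau I)^{-1}(\theta'\tilde K+\tau I)^{-1}\succeq0$.

The contribution of $D$ is negligible. By (21) and (11),
$$\operatorname{tr}(\tilde WD)\lesssim N\|D\|+n\|D\|^2\le n^{o(1)}Nm\mu_m/n=o(b).$$
For knots the last step uses $m\le n^{1-\varepsilon}$. For projections, $b\gtrsim\sqrt N$ and $\beta\ge3/2$ give $\mu_m\gtrsim N^{-\beta/(4\beta-2)}\ge N^{-3/8}$, whereas $N/n\lesssim N^{-1/2}$.

Now suppose (19) holds. For knots, Lemma 3 gives
$$\operatorname{tr}(\tilde WR)\gtrsim\mu_m\operatorname{tr}(\tilde WP_1)\ge\mu_m\{\operatorname{tr}(WP_1)-\sqrt N\|\tilde W-W\|_F\}\gtrsim b.$$
For projections, let $\tilde K_1$ be $\tilde K$ with its eigenvalues above one set to zero. Then $\tilde W\succeq c\tilde K_1\succeq0$. Also $\tilde K-\tilde K_1$ has rank $O(N)=o(m)$, because $\tilde K\preceq K+\|D\|I$. Since $\tilde K\succeq Q$, the compression of $\tilde K_1$ to the subspace of Lemma 4(ii) has at least $m/4$ eigenvalues above $c\mu_m$. Therefore
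$$\operatorname{tr}(\tilde WR)\gtrsim\mu_m\operatorname{tr}(\tilde K_1P_{\mathcal V})\gtrsim m\mu_m^2=b.$$
In both cases, (22) yields, for large $n$,
$$E_\psi\{G(h+v)-G(h)\}\ge c\delta b/\sqrt N-C\delta^2,\tag{23}$$
with $c,C$ independent of $\delta$.

*Necessity.* Suppose the approximation is faithful. By Theorem 2(a), $m\gg N$. Suppose that $b\ge\eta\sqrt N$ along a subsequence, and fix $\delta<\min(1,c\eta/C)$. At the points given by Lemma 5(iii), (19) holds and the left side of (23) tends to zero. The right side is bounded below by a positive constant, a contradiction. Hence $b=o(\sqrt N)$.

For the plain version, also take $v=(0,0,\delta)$. The calculation leading to (22) now gives
$$E_\psi\{G(h+v)-G(h)\}=\frac{\theta\delta}{2\sqrt n}\operatorname{tr}(\tilde\Sigma_\psi^{-1}\tilde\Sigma_{\psi'}^{-1}R)+O(\delta^2).$$
Here $\tilde\Sigma_\psi^{-1}\tilde\Sigma_{\psi'}^{-1}\succeq cP_{\ker Q}$, and
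$$\operatorname{tr}(P_{\ker Q}R)=\operatorname{tr}(P_{\ker Q}K)\ge\sum_{k>m}\lambda_k\gtrsim m\mu_m.$$
Lemma 5(iii), with $\delta$ arbitrarily small, forces $m\mu_m=o(\sqrt n)$. This is $m\gg M_0$.

*Singularity below the threshold.* Suppose that (8) holds, $m\gg N$ and $b\gg\sqrt N$. Take $v=(1,0,0)$. By (20), relation (19) holds uniformly in $\psi$, and hence so does (23). Combining (23) with (17), (18) and Lemma 5(i) gives, for each fixed $r$,
$$a_n:=\inf_{h\in B_r}\{\tilde L(h+v)-\tilde L(h)\}\ge cb/\sqrt N-O_P(1).$$
Thus $\tilde\pi_n(B_r)\lesssim e^{-a_n}\tilde\pi_n(B_r+v)\to0$ in probability. By Lemma 5(i), $\pi_n(B_r)$ is arbitrarily close to one, with arbitrarily high probability, once $r$ is large. Therefore $d_{TV}(\pi_n,\tilde\pi_n)\to1$. ∎

## References

Banerjee, A., Dunson, D. B. and Tokdar, S. T. (2013). Efficient Gaussian process regression for large datasets. *Biometrika* 100, 75–89. arXiv:1106.5779.

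Banerjee, S., Gelfand, A. E., Finley, A. O. and Sang, H. (2008). Gaussian predictive process models for large spatial data sets. *J. R. Statist. Soc. B* 70, 825–848.

Bauer, M., van der Wilk, M. and Rasmussen, C. E. (2016). Understanding probabilistic sparse Gaussian process approximations. *NeurIPS* 29.

Burt, D. R., Rasmussen, C. E. and van der Wilk, M. (2020). Convergence of sparse variational inference in Gaussian processes regression. *J. Mach. Learn. Res.* 21(131).

Castruccio, S. (2026). Efficient estimation for Gaussian fields under infill asymptotics: a unified theory. arXiv:2612.19977.

Cazelles, E. and Tobar, F. (2026). Efficient Gaussian process learning via subspace projections. arXiv:2601.16332.

Daskalakis, C., Dellaportas, P. and Panos, A. (2022). How good are low-rank approximations in Gaussian process regression? *AAAI* 36.

Davidson, K. R. and Szarek, S. J. (2001). Local operator theory, random matrices and Banach spaces. In *Handbook of the Geometry of Banach Spaces* I, 317–366.

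Du, J., Zhang, H. and Mandrekar, V. S. (2009). Fixed-domain asymptotic properties of tapered maximum likelihood estimators. *Ann. Statist.* 37, 3330–3361.

Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. *Math. Comp.* 34, 441–463.

Finley, A. O., Sang, H., Banerjee, S. and Gelfand, A. E. (2009). Improving the performance of predictive process modeling for large datasets. *Comput. Statist. Data Anal.* 53, 2873–2884.

Halko, N., Martinsson, P. G. and Tropp, J. A. (2011). Finding structure with randomness. *SIAM Rev.* 53, 217–288.

Li, C., Sun, S. and Zhu, Y. (2022). Fixed-domain posterior contraction rates for spatial Gaussian process model with nugget. arXiv:2207.10239.

Narcowich, F. J., Ward, J. D. and Wendland, H. (2005). Sobolev bounds on functions with scattered zeros, with applications to radial basis function surface fitting. *Math. Comp.* 74, 743–763.

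Nieman, D. and Szabó, B. (2025). Adaptive sparse variational approximations for Gaussian process regression. arXiv:2504.03321.

Nieman, D., Szabó, B. and van Zanten, H. (2022). Contraction rates for sparse variational approximations in Gaussian process regression. *J. Mach. Learn. Res.* 23(205).

Quiñonero-Candela, J. and Rasmussen, C. E. (2005). A unifying view of sparse approximate Gaussian process regression. *J. Mach. Learn. Res.* 6, 1939–1959.

Ritter, K. (2000). *Average-Case Analysis of Numerical Problems.* Springer.

Rudi, A., Camoriano, R. and Rosasco, L. (2015). Less is more: Nyström computational regularization. *NeurIPS* 28.

Skorokhod, A. V. and Yadrenko, M. I. (1973). On absolute continuity of measures corresponding to homogeneous Gaussian fields. *Theory Probab. Appl.* 18, 27–40.

Snelson, E. and Ghahramani, Z. (2006). Sparse Gaussian processes using pseudo-inputs. *NeurIPS* 18.

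Stein, M. L. (2014). Limitations on low rank approximations for covariance matrices of spatial data. *Spatial Statist.* 8, 1–19.

Tang, W., Zhang, L. and Banerjee, S. (2021). On identifiability and consistency of the nugget in Gaussian spatial process models. *J. R. Statist. Soc. B* 83, 1044–1070.

Wang, S. and Zhang, Z. (2013). Improving CUR matrix decomposition and the Nyström approximation via adaptive sampling. *J. Mach. Learn. Res.* 14, 2729–2769.

Wenger, J., Wu, K., Hennig, P., Gardner, J. R., Pleiss, G. and Cunningham, J. P. (2024). Computation-aware Gaussian processes: model selection and linear-time inference. arXiv:2411.01036.

Xun, H. (2026). Spectral and directional approximation in sparse variational Gaussian processes. arXiv:2612.24419.

Yang, Y., Pilanci, M. and Wainwright, M. J. (2017). Randomized sketches for kernels: fast and optimal nonparametric regression. *Ann. Statist.* 45, 991–1023.

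Zhang, H. (2004). Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. *J. Am. Statist. Assoc.* 99, 250–261.

Zhang, L., Tang, W. and Banerjee, S. (2021). Fixed-domain asymptotics under Vecchia's approximation of spatial process likelihoods. arXiv:2101.08861.

**Table 1.** Exponents $a$ in the sharp requirements $m\gg n^a$ for Matérn kernels in dimension two.

| Target | Approximation | $\nu=1/2$ | $\nu=1$ | $\nu=3/2$ |
|---|---|---|---|---|
| Resolved function $\xi$ | Space filling knots | 8/9 | 5/8 | 12/25 |
| Resolved function $\xi$ | Random projection | 7/9 | 9/16 | 11/25 |
| Parameters $\psi$ | Space filling knots, modified | 8/9 | 5/8 | 12/25 |
| Parameters $\psi$ | Random projection, modified | 5/6 | 7/12 | 9/20 |
| Parameters $\psi$ | Moment matched projection (2) | 2/3 | 1/2 | 2/5 |
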